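\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\setcitestyle{authoryear,open={(},close={)}}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\def\cS{\mathcal{S}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\eps{\varepsilon}

\title{A Short Proof of Efficient Coordination\\ with Private Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two players repeatedly decide whether to invest in a project that pays only if both invest and an unknown state is high. They observe each other's actions and receive private signals about the state. \citet{bcht} showed that there are equilibria in which the players eventually take the right action, whatever the discount factor $\delta$, and that these can be nearly payoff efficient when $\delta$ is close to one. We give a short proof of both results, based on a single likelihood ratio test. It needs no threshold rules, monotonicity of beliefs or martingale theory. It also bounds the payoff loss by $O\bigl((1-\delta)\log\frac{1}{1-\delta}\bigr)$.
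\end{abstract}

\section{Introduction}

We revisit the repeated investment game of \citet{bcht}, henceforth BCHT. A fixed state of nature is either high or low. Investing is costly, and it earns a return only when the state is high and the partner invests as well. Actions are public, and each player receives a new private signal every period. Each player will learn the state in the long run. But he is willing to invest only if he expects his partner to do so, and both of them draw inferences from actions that were chosen strategically. Can they nevertheless settle on the right action?

BCHT prove that they can. In their equilibria, \emph{cool-off phases}, in which nobody invests, alternate with \emph{investment phases}, in which each player is very likely to invest if the state is high. They show that such equilibria exist for every discount factor and that all of them are \emph{action efficient}: almost surely, only the right action is taken from some period on. For patient players they are also nearly \emph{payoff efficient}.

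The main difficulty is to keep beliefs high during an investment phase. BCHT do this by showing that a partner's continued investment is good news. They prove that continuation values are convex, deduce that best responses are threshold rules, and deduce in turn that expected beliefs rise along the phase.

Our observation is that it suffices for continued investment not to be very bad news, and that this is automatic. An action that has probability at least $1-\eps$ in the high state can multiply the odds of the low state by at most $1/(1-\eps)$. A player's own signals typically reduce these odds geometrically, at a rate that does not depend on $\eps$. For small $\eps$ the signals win.

The proof therefore goes as follows. We call a player \emph{confident} if his own signals pass a likelihood ratio test, and \emph{obedient} if he respects the cool-off phases and otherwise invests whenever he is confident. We show that obedient strategies are cool-off strategies in the sense of BCHT, and that best responses to cool-off strategies are obedient along the path of play. Both facts come from one numerical inequality. Existence is then a direct application of Glicksberg's theorem, action efficiency follows from the Borel--Cantelli lemma, and payoff efficiency follows from a single deviation. At no point do we solve for the behavior of a player who is not confident.

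Section~\ref{sec:model} sets up the game, and Section~\ref{sec:analysis} contains the whole proof. Section~\ref{sec:discussion} compares it with the original, and Section~\ref{sec:conclusion} concludes. The Appendix passes from Nash to sequential equilibrium.

\subsection*{Related literature}

The model, the class of cool-off strategies and the two efficiency theorems are due to BCHT. So is the plan of finding an equilibrium of a restricted game and then lifting the restriction. We use none of their lemmas. All comparisons and statement numbers refer to the 2018 arXiv version of their paper, which contains the only proof that we know.

Fixing the actions of well-informed types and letting the other types equilibrate is a device from the literature on \emph{approximate common knowledge} in static games \citep{ms,km}. \citet{cems} use sets of typical signal sequences to establish common learning, and \citet{rtz} use statistical tests on signals to build equilibria of a static network game. We apply this device to a game in which players also learn from actions. Our two lemmas say, in essence, that the obedient strategies are closed under best responses, in the spirit of \citet{bw}.

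Among \emph{folk theorems} with private information, \citet{sy} work with ex-post equilibria, which BCHT show cannot sustain investment in this game. \citet{lw} study repeated games in which the externalities are purely informational.

\section{Model}\label{sec:model}

Nature draws a state $\theta\in\{H,L\}$ once, with $\PP[\theta=H]=p_0\in(0,1)$. In periods $t=1,2,\ldots$ two players simultaneously choose between investing ($I$) and not investing ($N$). We write $i$ for either player and $j$ for his opponent. Action $N$ pays $0$. Action $I$ pays $1-c$ if $\theta=H$ and the opponent invests, and pays $-c$ otherwise, where $c\in(0,1)$. Stage payoffs are not observed.

\paragraph{Private Signals.}
Before acting in period $t$, player $i$ observes a signal $x_{it}$ from a finite set $X$. Given $\theta$, the signals are i.i.d.\ across players and periods, with law $f_\theta$. The laws $f_H$ and $f_L$ are distinct and have full support. We write $x_i^t=(x_{i1},\ldots,x_{it})$ and $f_\theta(x_i^t)=\prod_{\tau\le t}f_\theta(x_{i\tau})$.

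\paragraph{Histories and Strategies.}
Past action profiles $a^{t-1}=(a_1,\ldots,a_{t-1})$ are public, so the private history of player $i$ in period $t$ is $h_{it}=(a^{t-1},x_i^t)$. His belief is $p_{it}=\PP[\theta=H\mid h_{it}]$. A pure strategy assigns an action to each private history. In the product topology the pure strategies form a compact metrizable space, and a mixed strategy is a Borel probability measure on this space.

\paragraph{Payoffs and Equilibria.}
A stream of stage payoffs $(u_t)$ is worth $(1-\delta)\sum_{t\ge1}\delta^{t-1}u_t$, where $\delta\in(0,1)$. Continuation payoffs are normalized in the same way. Equilibrium means Nash equilibrium. Every equilibrium outcome is also a sequential equilibrium outcome (Lemma~\ref{lem:sequential}).

Expected payoffs are continuous in the pair of pure strategies, since the first $n$ periods involve finitely many histories and the remaining periods contribute at most $\delta^n$ in absolute value. Hence pure best responses exist, and a mixed best response is concentrated on them. A pure best response maximizes the continuation payoff at every private history that it reaches with positive probability.

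\section{Equilibrium Analysis}\label{sec:analysis}

The signal structure enters the analysis through two constants,
\[
m=\min_{x\in X}f_H(x),\qquad \rho=\Bigl(\sum_{x\in X}\sqrt{f_H(x)f_L(x)}\Bigr)^{2/3}.
\]
Both lie in $(0,1)$. For $\rho$ this follows from the Cauchy--Schwarz inequality, as $f_H\ne f_L$. Say that player $i$ is \emph{confident} in period $t$ if
\[
f_L(x_i^t)\le\rho^t f_H(x_i^t).
\]
This depends only on his own signals. The following bound is standard \citep{chernoff}.

\begin{claim}\label{clm:test}
In state $L$, a player is confident in period $t$ with probability at most $\rho^t$. In state $H$, he fails to be confident in period $t$ with probability at most $\rho^t$.
\end{claim}

\begin{proof}
For the first statement, sum the defining inequality over the sequences that satisfy it. Every other sequence has $f_H(x_i^t)\le\rho^{-t/2}\sqrt{f_H(x_i^t)f_L(x_i^t)}$, and the sum of the right-hand side over all of $X^t$ is $\rho^{-t/2}\rho^{3t/2}=\rho^t$.
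\end{proof}

\subsection*{One-period Example}

Suppose that the players collect $t$ signals each and then play only once. Force confident players to invest, leave the others free, and take an equilibrium of the resulting game. Whatever the free types do, the opponent invests with probability at least $1-\rho^t$ in state $H$. A confident player puts odds of at most $\rho^t/p_0$ on state $L$. So for large $t$ he strictly prefers to invest, and the constraint does not bind. We now run the same argument in the repeated game.

\subsection{Cool-off Strategies}

A \emph{cool-off function} $T\colon\{0,1,2,\ldots\}\to\{1,2,\ldots\}$ classifies each period $t$ on the basis of $a^{t-1}$, as follows. Period $0$ counts as a \emph{breakdown}. A breakdown in period $b$ is followed by $T(b)$ \emph{cool-off periods}. After these come \emph{investment periods}, up to and including the first one in which the profile is not $(I,I)$. That period is the next breakdown. There is one exception: if anyone invests in a cool-off period, then all later periods are cool-off periods.

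Fix a strategy $\sigma_j$. For an action history $a^t$, let $Q_\theta(a^t)$ be the probability, in state $\theta$, that $j$ plays his part of $a^t$ when $i$ is made to play his own part. For a pure strategy, this is the sum of $f_\theta(x_j^t)$ over the signal sequences that lead $j$ to play his part. For a mixed strategy it is the average of these sums. Extending a history cannot increase $Q_\theta$. Every sequence of $b$ signals has probability at least $m^b$ in state $H$, and so
\begin{equation}\label{eq:support}
Q_H(a^b)\ge m^bQ_L(a^b),\qquad\text{and for pure $\sigma_j$, either $Q_H(a^b)=0$ or $Q_H(a^b)\ge m^b$.}
\end{equation}

By conditional independence, the probability of $h_{it}$ in state $\theta$ is $f_\theta(x_i^t)Q_\theta(a^{t-1})$, times a factor that comes from $i$'s own strategy and does not depend on $\theta$. Thus at any private history of positive probability we have $Q_H(a^{t-1})>0$ and
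\begin{equation}\label{eq:bayes}
\frac{1-p_{it}}{p_{it}}=\frac{1-p_0}{p_0}\cdot\frac{f_L(x_i^t)}{f_H(x_i^t)}\cdot\frac{Q_L(a^{t-1})}{Q_H(a^{t-1})}.
\end{equation}
Likewise, given $h_{it}$ and $\theta=H$, player $j$ invests with probability $Q_H(a^{t-1},(I,I))/Q_H(a^{t-1})$.

\begin{definition}[BCHT]\label{def:cooloff}
The set $\Sigma_j(T,\eps)$ of \emph{cool-off strategies} consists of the mixed strategies that play $N$ in every cool-off period and satisfy
\begin{equation}\label{eq:cooloff}
Q_H\bigl(a^{t-1},(I,I)\bigr)\ge(1-\eps)\,Q_H(a^{t-1})
\end{equation}
whenever $a^{t-1}$ makes $t$ an investment period. Let $\cS(T,\eps)=\Sigma_1(T,\eps)\times\Sigma_2(T,\eps)$.\footnote{We have adjusted the notation in two ways. BCHT encode the length of the opening phase in $T(1)$, which is otherwise unused because no breakdown can occur in period $1$. They also prescribe $N$ forever after an investment in a cool-off period. We call all such later periods cool-off periods, to make explicit that \eqref{eq:cooloff} is not imposed there.}
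\end{definition}

Let $t$ be an investment period, and let $b$ be the last breakdown before it. The periods between $b$ and $t$ are cool-off periods with profile $(N,N)$, which leave $Q_H$ unchanged, and investment periods with profile $(I,I)$, to which \eqref{eq:cooloff} applies. Therefore a cool-off strategy satisfies
\begin{equation}\label{eq:news}
Q_H(a^{t-1})\ge(1-\eps)^t\,Q_H(a^b).
\end{equation}
This derivation uses \eqref{eq:cooloff} only for periods before $t$.

We now fix $\eps$ and $T$ for the rest of the paper. Given $c$ and $\delta$, let
\begin{equation}\label{eq:parameters}
\eps=\tfrac12(1-\rho)(1-c)(1-\delta)^2,\qquad T(b)=K(b+1),
\end{equation}
where $K$ is the least positive integer with $\bigl(\frac{2\rho}{1+\rho}\bigr)^K\le p_0m\eps$. Note that $\frac{\rho}{1-\eps}\le\frac{2\rho}{1+\rho}<1$. If $t$ and $b$ are as above, then $t>K(b+1)$, so that $\bigl(\frac{\rho}{1-\eps}\bigr)^t\le(p_0m\eps)^{b+1}$. This gives the inequality that drives the proof:
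\begin{equation}\label{eq:key}
\rho^t\le p_0\,\eps\,m^b(1-\eps)^t.
\end{equation}

\subsection{Cool-off Equilibria as Fixed Points}

\begin{definition}
A pure strategy is \emph{obedient} if it plays $N$ in every cool-off period, and plays $I$ in every investment period in which the player is confident.
\end{definition}

\begin{lemma}[Obedience]\label{lem:obedient}
Every mixture of obedient strategies is a cool-off strategy.
\end{lemma}

\begin{proof}
Condition \eqref{eq:cooloff} is linear in the strategy, so it suffices to verify it for a pure obedient strategy. We use induction on $t$. Let $t$ be an investment period with last breakdown $b$. We may assume that $Q_H(a^{t-1})>0$, and hence that $Q_H(a^b)>0$. By the induction hypothesis \eqref{eq:news} holds, so \eqref{eq:support} gives $Q_H(a^{t-1})\ge m^b(1-\eps)^t$. The player fails to invest in period $t$ only if he is not confident. By Claim~\ref{clm:test} and \eqref{eq:key},
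\[
Q_H(a^{t-1})-Q_H\bigl(a^{t-1},(I,I)\bigr)\le\rho^t\le\eps\,m^b(1-\eps)^t\le\eps\,Q_H(a^{t-1}).\qedhere
\]
\end{proof}

Next, suppose that $\sigma_j\in\Sigma_j(T,\eps)$, and that in some investment period player $i$ starts to \emph{invest forever}, no matter what he observes. In state $L$ his continuation payoff is $-c$. In state $H$, by \eqref{eq:cooloff}, the opponent joins him in all of the first $k$ periods with probability at least $(1-\eps)^k\ge1-k\eps$. So in state $H$ his continuation payoff is at least
\begin{equation}\label{eq:forever}
(1-\delta)\sum_{k\ge1}\delta^{k-1}(1-k\eps)-c=1-c-\frac{\eps}{1-\delta}.
\end{equation}

\begin{lemma}[Best Responses]\label{lem:best}
Let $\sigma_j\in\Sigma_j(T,\eps)$. At each private history that it reaches with positive probability, a pure best response of player $i$ plays
\begin{enumerate}
\item[(a)] $N$ if $t$ is a cool-off period;
\item[(b)] $N$ if $p_{it}<(1-\delta)c$;
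\item[(c)] $I$ if $t$ is an investment period and $i$ is confident.
\end{enumerate}
\end{lemma}

\begin{proof}
Never investing again yields $0$. In case (a), investing yields at most $-(1-\delta)c<0$, because the opponent will invest neither now nor later. In case (b), it yields at most $p_{it}-(1-\delta)c<0$.

In case (c), let $b$ be the last breakdown. By \eqref{eq:support} and \eqref{eq:news},
\[
Q_H(a^{t-1})\ge m^b(1-\eps)^t\,Q_L(a^b)\ge m^b(1-\eps)^t\,Q_L(a^{t-1}).
\]
Since $i$ is confident, \eqref{eq:bayes} and \eqref{eq:key} give
\[
1-p_{it}\le\frac{1-p_{it}}{p_{it}}\le\frac{\rho^t}{p_0\,m^b(1-\eps)^t}\le\eps.
\]
By \eqref{eq:forever} and \eqref{eq:parameters}, investing forever therefore yields at least
\[
(1-\eps)\Bigl(1-\frac{\eps}{1-\delta}\Bigr)-c\;\ge\;1-c-\frac{2\eps}{1-\delta}\;>\;\delta(1-c).
\]
Any continuation that begins with $N$ yields at most $\delta(1-c)$.
\end{proof}

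We use the theorem of \citet{glicksberg}: a two-player game with nonempty compact metric strategy spaces and continuous payoffs has an equilibrium in mixed strategies.

\begin{proposition}[Existence]\label{prop:existence}
For all $c,\delta\in(0,1)$, the set $\cS(T,\eps)$ contains an equilibrium. Moreover, every equilibrium of the game restricted to $\cS(T,\eps)$ is an equilibrium of the unrestricted game.
\end{proposition}

\begin{proof}
Against any cool-off strategy, some unrestricted best response is obedient. Indeed, a pure best response is obedient at the histories that it reaches with positive probability, by Lemma~\ref{lem:best}. It can be made obedient at the others without changing its payoff.

The obedient strategies are obtained by fixing some coordinates of a pure strategy, so they form a nonempty compact set. By Glicksberg's theorem, the game restricted to them has a mixed equilibrium $\sigma^*$. By Lemma~\ref{lem:obedient}, $\sigma^*\in\cS(T,\eps)$. Each $\sigma_i^*$ does as well as any obedient strategy, and hence as well as an unrestricted best response. So $\sigma^*$ is an equilibrium. The second statement follows in the same way, since obedient strategies belong to $\Sigma_i(T,\eps)$.
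\end{proof}

\subsection{Efficiency}

The next two results, together with Proposition~\ref{prop:existence}, contain Theorems~1 and~2 and Proposition~3 of BCHT, with $T$ and $\eps$ given explicitly by \eqref{eq:parameters}.

\begin{theorem}[Action Efficiency]\label{thm:action}
Let $c,\delta\in(0,1)$. In every equilibrium in $\cS(T,\eps)$, almost surely, the action profile is eventually always $(I,I)$ if $\theta=H$, and eventually always $(N,N)$ if $\theta=L$.
\end{theorem}

\begin{proof}
Almost surely, play conforms to Lemma~\ref{lem:best}. By Claim~\ref{clm:test} and the Borel--Cantelli lemma, almost surely there is a period after which both players are always confident if $\theta=H$, and never confident if $\theta=L$.

Consider state $H$. Nobody invests in a cool-off period, so there are arbitrarily late investment periods. Take one from which both players are always confident. By Lemma~\ref{lem:best}(c) both invest, so the next period is again an investment period, and so on forever.

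Consider state $L$. Let $E_t$ be the event that $i$ is not confident in period $t$ and yet $p_{it}\ge(1-\delta)c$. This event is determined by $h_{it}$, so
\[
(1-\delta)c\;\PP[E_t]\le\EE\bigl[p_{it}\mathbf 1_{E_t}\bigr]=\PP[E_t,\ \theta=H]\le\rho^t.
\]
By Borel--Cantelli, almost surely only finitely many $E_t$ occur. So in state $L$ we have $p_{it}<(1-\delta)c$ for all large $t$, and by Lemma~\ref{lem:best}(b) player $i$ stops investing.
\end{proof}

\begin{theorem}[Payoff Efficiency]\label{thm:payoff}
Let $c\in(0,1)$ and $\Delta>0$. For all $\delta$ close enough to one, every equilibrium in $\cS(T,\eps)$ gives each player an expected payoff of at least $1-c-\Delta$ in state $H$ and at least $-\Delta$ in state $L$. In fact, the loss in each state is $O\bigl((1-\delta)\log\frac1{1-\delta}\bigr)$ as $\delta\to1$, with a constant that depends only on $c$, $p_0$, $f_H$ and $f_L$.
\end{theorem}

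\begin{proof}
Let $\ell=(K+1)(1-\delta)$. The first investment period is $K+1$. By \eqref{eq:key} we have $\rho^{K+1}\le\eps$, and by \eqref{eq:parameters} we have $\eps+\frac{\eps}{1-\delta}\le1-\delta$.

Consider the following deviation of player $i$. He plays $N$ for $K$ periods. If he is confident in period $K+1$ he then invests forever, and otherwise he never invests. By Claim~\ref{clm:test}, this earns at least $-\eps\ge-\ell$ in state $L$. By Claim~\ref{clm:test} and \eqref{eq:forever}, whose value lies in $(0,1)$, in state $H$ it earns at least
\[
\delta^K(1-\eps)\Bigl(1-c-\frac{\eps}{1-\delta}\Bigr)\ge1-c-\frac{\eps}{1-\delta}-\eps-K(1-\delta)\ge1-c-\ell.
\]
Let $v_\theta$ be his equilibrium payoff in state $\theta$. The deviation is not profitable, so
\[
p_0\,(1-c-v_H)+(1-p_0)\,(-v_L)\le\ell.
\]
Both terms on the left are nonnegative, since no stage payoff exceeds $1-c$ in state $H$ or $0$ in state $L$. Hence $v_H\ge1-c-\ell/p_0$ and $v_L\ge-\ell/(1-p_0)$. Finally, the definitions of $K$ and $\eps$ give $K=O\bigl(\log\frac1{1-\delta}\bigr)$, so $\ell=O\bigl((1-\delta)\log\frac1{1-\delta}\bigr)$, which tends to zero.
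\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The Restricted Game}

BCHT apply a fixed point theorem to $\cS(T,\eps)$ itself, and so must verify that a family of constraints on conditional probabilities defines a closed and convex set (their Claims~1--3). Obedience only deletes actions at certain histories, so our restricted game is an ordinary compact game. The inequality \eqref{eq:news} takes the place of their analysis of continuation values, thresholds and expected beliefs (their Lemmas~1 and~2, Corollary~1 and Proposition~2). Accordingly, we do not recover their auxiliary result that best responses are threshold rules.

\subsection{The Role of Cool-off Phases}

In BCHT a cool-off phase both supplies fresh signals and punishes a player who does not invest. Here it only supplies signals. Investing forever is so close to the first best that, for a confident player, the loss of a single period is deterrent enough. The same strategy yields the payoff bound, replacing their submartingale and optional stopping argument. For this we let $\eps$ and the opening phase depend on $\delta$. The statement of their Theorem~2 allows this, although their proof chooses both as functions of $\Delta$ and not of $\delta$.

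\section{Conclusion}\label{sec:conclusion}

Efficient coordination in this game rests on a comparison of two exponential rates: a player's own signals accumulate evidence for the high state faster than the actions of a cooperating partner can erode it. Two questions remain. One is whether the logarithmic factor in Theorem~\ref{thm:payoff} is necessary. The other is whether an action efficient equilibrium can be written down in full, since the behavior of players who are not confident still comes from a fixed point theorem.

\appendix
\section{Sequential Equilibrium}

A sequential equilibrium \citep{kw} consists of behavioral strategies and, at each $h_{it}$, a belief about $(\theta,x_j^t)$. The strategies must be optimal at every private history, and strategies and beliefs together must be a pointwise limit of completely mixed strategies and their Bayesian beliefs. The following is Lemma~5 of BCHT, and is not used in the proofs above. We prove it for completeness, treating undetected deviations as in \citet{sekiguchi}.

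\begin{lemma}\label{lem:sequential}
For every Nash equilibrium there is a sequential equilibrium with the same distribution of play.
\end{lemma}

\begin{proof}
By Kuhn's theorem \citep{aumann}, we may take the equilibrium $\sigma$ to be in behavioral strategies. Call an action history \emph{on path} if it has positive probability under $\sigma$.

First, let both players choose $N$ at all off-path action histories. This does not change the distribution of play. It also preserves equilibrium. Indeed, it is now optimal for a deviator to play $N$ off path, and any deviation that does so earns the same as it did before the change. Call the new profile $\sigma$ again.

Second, let $a^{t-1}$ be on path. Bayes' rule applied to $\sigma_j$ alone gives $i$ a belief at every $h_{it}=(a^{t-1},x_i^t)$. If $i$'s past actions in $h_{it}$ are consistent with $\sigma_i$, then $h_{it}$ has positive probability, so $\sigma_i$ uses only actions that begin an optimal continuation. If they are not, redefine $\sigma_i(h_{it})$ to be such an action. With bounded discounted payoffs, a strategy that always uses such actions is optimal from every history \citep{blackwell}. Do this for both players. The changes occur only after a player's own deviation, so they affect neither the distribution of play nor his opponent's decision problem at on-path action histories.

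Finally, approximate the resulting profile by completely mixed ones. There are countably many private histories, so the Bayesian beliefs converge along a subsequence. At on-path action histories the limit is the belief used above, since a player's own trembles cancel from Bayes' rule. At off-path action histories the opponent never invests again, so $N$ is optimal under any belief.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aumann(1964)]{aumann}
R.~J. Aumann. Mixed and behavior strategies in infinite extensive games. In \emph{Advances in Game Theory}, pages 627--650. Princeton University Press, 1964.

\bibitem[Basu and Weibull(1991)]{bw}
K.~Basu and J.~W. Weibull. Strategy subsets closed under rational behavior. \emph{Economics Letters}, 36:141--146, 1991.

\bibitem[Basu et~al.(2020)]{bcht}
P.~Basu, K.~Chatterjee, T.~Hoshino, and O.~Tamuz. Repeated coordination with private learning. \emph{Journal of Economic Theory}, 190:105106, 2020. Preprint arXiv:1809.00051, 2018.

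\bibitem[Blackwell(1965)]{blackwell}
D.~Blackwell. Discounted dynamic programming. \emph{Annals of Mathematical Statistics}, 36:226--235, 1965.

\bibitem[Chernoff(1952)]{chernoff}
H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics}, 23:493--507, 1952.

\bibitem[Cripps et~al.(2008)]{cems}
M.~W. Cripps, J.~C. Ely, G.~J. Mailath, and L.~Samuelson. Common learning. \emph{Econometrica}, 76:909--933, 2008.

\bibitem[Glicksberg(1952)]{glicksberg}
I.~L. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the American Mathematical Society}, 3:170--174, 1952.

\bibitem[Kajii and Morris(1997)]{km}
A.~Kajii and S.~Morris. The robustness of equilibria to incomplete information. \emph{Econometrica}, 65:1283--1309, 1997.

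\bibitem[Kreps and Wilson(1982)]{kw}
D.~M. Kreps and R.~Wilson. Sequential equilibria. \emph{Econometrica}, 50:863--894, 1982.

\bibitem[Luo and Wolitzky(2026)]{lw}
D.~Luo and A.~Wolitzky. Folk theorems for social learning. arXiv:2611.25280, 2026.

\bibitem[Monderer and Samet(1989)]{ms}
D.~Monderer and D.~Samet. Approximating common knowledge with common beliefs. \emph{Games and Economic Behavior}, 1:170--190, 1989.

\bibitem[Rospuskova et~al.(2026)]{rtz}
O.~Rospuskova, O.~Tamuz, and J.~Zhang. Local global games and network common learning. arXiv:2607.28821, 2026.

\bibitem[Sekiguchi(1997)]{sekiguchi}
T.~Sekiguchi. Efficiency in repeated prisoner's dilemma with private monitoring. \emph{Journal of Economic Theory}, 76:345--361, 1997.

\bibitem[Sugaya and Yamamoto(2020)]{sy}
T.~Sugaya and Y.~Yamamoto. Common learning and cooperation in repeated games. \emph{Theoretical Economics}, 15:1175--1219, 2020.

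\end{thebibliography}

\end{document}
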